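# Exact caging and scrambling in the interacting all-band-flat diamond chain with quasiperiodic disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze interacting spinless fermions on the all-band-flat (ABF) diamond chain with a symmetric or an antisymmetric Aubry-André (AA) potential. Numerics on up to 18 sites suggested that the first choice can cage particles and the second cannot. We prove a sharp form of this dichotomy for arbitrarily large rings, the golden-mean frequency, and almost all values of the interaction, disorder strength and phase. In the symmetric case every initial state is caged, and the chain splits into clusters that fragment no further. The infinite-time out-of-time-order correlator (OTOC) is obtained exactly. At filling $\nu$ it decays over the length $-1/\ln[3\nu(1-\nu)]$, independent of interaction and disorder. In the antisymmetric case, for an odd number of unit cells, the many-body level spacings are rationally independent. Every eigenstate then overlaps every Fock state with the same particle number, and the OTOC does not decay with distance at any such disorder strength.

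## I. INTRODUCTION

Lattices whose bands are all flat confine a single particle to a finite cage. Interactions usually open the cage [1], although local conserved quantities may survive [2,3]. For suitable density-density interactions the charge of each cage is conserved, which gives many-body flat band localization [4,5]. Vakulchyk *et al.* [6] showed that empty and full cages then also block the flow of energy, and they mapped this onto site percolation. Their argument says where transport is impossible. They left open how far quantum effects obstruct it inside the unblocked clusters.

The ABF diamond chain has been studied with random disorder [7] and with AA disorder [8,9]. Ahmed, Roy and Sharma [10] combined AA disorder with interactions and found by exact diagonalization that the symmetry of the potential is decisive. A symmetric potential gave nonergodic eigenstates, and caging for specially prepared initial states. An antisymmetric potential gave no caging for the states tested, in each of three regimes: mixed, thermal, and resembling many-body localization (MBL).

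Exact statements about long times require control of resonances between many-body energies. Their absence is normally assumed [11]. Nondegenerate gaps are known for almost all members of ensembles with extensively many independent couplings [12]. Rational independence is known for the one-particle energies of certain free-fermion chains [13,14], whose many-body spectra are nevertheless resonant. We know of no such result for an interacting quasiperiodic chain, which has only a few parameters however long it is.

Here we prove the required nonresonance for the model of Ref. [10]. Let $\overline C_{kl}$ be the time-averaged OTOC of local currents at positions $k$ and $l$, defined in Eq. (9), and let $p=3\nu(1-\nu)$. For almost all parameters we find

$$
\begin{aligned}
\text{symmetric:}&\quad \overline C_{kl}\to p^{|k-l|+1}\quad(k\ne l,\ \text{ring length}\to\infty),\\
\text{antisymmetric (odd rings):}&\quad \sum_l\big(\overline C_{kl}-p^2\big)^2\le p^2(1-p)^2 .
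\end{aligned}
\tag{1}
$$

The first line shows that the percolation bound of Ref. [6] is attained. The second shows that a fixed level of scrambling is reached almost everywhere on the ring. We also bound the fractal dimension in the symmetric case, and prove the observations on eigenstate entanglement made in Ref. [10].

Our tool is the permutation of energy levels under analytic continuation in the couplings, an idea that goes back to Bender and Wu [15]. The link between such permutation groups and linear relations among roots is classical [16]. The work lies in finding the group for every size and particle number.

Section II introduces the model and the continuation argument. Section III treats the single-particle spectrum. Sections IV and V add interactions to symmetric and antisymmetric disorder, respectively. Section VI concludes.

## II. MODEL

The ring has $L\ge3$ unit cells with sites $u_k,d_k,c_k$, so there are $N=3L$ sites. With $m_k=n^u_k+n^d_k$ and unit hopping,

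$$
H=-\sum_k\big(-u_k^\dagger c_k+d_k^\dagger c_k+c_k^\dagger u_{k+1}+c_k^\dagger d_{k+1}+\text{H.c.}\big)+\sum_k\zeta_k(n^u_k\pm n^d_k)+V\sum_k n^c_k(m_k+m_{k+1}).
\tag{2}
$$

The upper sign is the symmetric case and the lower sign the antisymmetric case. For $k=1,\dots,L$,

$$
\zeta_k=\lambda\cos(2\pi kb+\theta)=az^k+a'z^{-k},\qquad b=\tfrac{\sqrt5-1}{2},
$$

where $z=e^{2\pi ib}$, $a=\lambda e^{i\theta}/2$ and $a'=\lambda e^{-i\theta}/2$. Cell $L+1$ means cell $1$.

Set $s_k=(d_k+u_k)/\sqrt2$, $f_k=(d_k-u_k)/\sqrt2$ and $g=\sqrt2$. Then $m_k=n^s_k+n^f_k$ and

$$
H=-g\sum_k\big(f_k^\dagger c_k+c_k^\dagger s_{k+1}+\text{H.c.}\big)+H_{\rm os}+V\sum_kn^c_k(m_k+m_{k+1}).
\tag{3}
$$

Here $H_{\rm os}=\sum_k\zeta_km_k$ in the symmetric case, and $H_{\rm os}=-\sum_k\zeta_k(s_k^\dagger f_k+\text{H.c.})$ in the antisymmetric case.

We call $(f_k,c_k,s_{k+1})$ the $k$th *trimer* and denote its particle number by $Q_k$. A trimer is *active* if $Q_k\in\{1,2\}$ and is a *blocker* otherwise. The projector onto its active states is $\Pi_k$. In the infinite-temperature state $\rho_\nu$, each mode is independently occupied with probability $\nu$, so trimers are independently active with probability $p=3\nu(1-\nu)$.

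We call the parameters *generic* if $z,a,a',V$ are algebraically independent over $\mathbb Q$. The Gelfond–Schneider theorem [17] states that $\alpha^\beta$ is transcendental for algebraic $\alpha\neq0,1$ and algebraic irrational $\beta$. Hence $z=(-1)^{2b}$ is transcendental. The nongeneric triples $(V,\lambda,\theta)$ then lie in countably many zero sets of nonzero analytic functions. So almost every triple is generic, and the exceptional set does not depend on $L$.

Now let $z\neq0,a,a',V$ be independent complex variables. Consider a $D\times D$ block of $H$ whose spectrum is simple somewhere. Continuation around closed loops permutes its eigenvalues $E_x$, and these permutations form the *monodromy group* $G$. Degeneracies lie on a complex hypersurface, so any loop can be moved slightly to avoid them. Let $R\subset\mathbb C^D$ be the space of vectors $v$ with $\sum_xv_xE_x\equiv0$ identically in the parameters. It is invariant under $G$.

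**Lemma 1.** *At generic parameters the spectrum is simple, and the following hold.*

*(a) If $\sum_xv_xE_x=0$ with integer $v_x$, then a permutation of $v$ lies in $R$.*

*(b) If $G$ is transitive, every nonzero vector $\psi$ with algebraic entries overlaps every eigenvector.*

*(c) If $G$ is doubly transitive, no nonzero integer vector $v$ satisfies $\sum_xv_x=\sum_xv_xE_x=0$.*

*Proof.* A polynomial with algebraic coefficients that vanishes at a generic point vanishes identically. Applied to the discriminant, this gives simplicity. Applied to $\prod_\pi\sum_xv_xE_{\pi(x)}$, where $\pi$ runs over all permutations, it gives (a).

For (b), apply it to $\det(\psi,H\psi,\dots,H^{D-1}\psi)$. If this vanished identically, one spectral projector would annihilate $\psi$ on an open set. By transitivity all of them would, and so $\psi=0$.

For (c), a doubly transitive group acts irreducibly on the zero-sum subspace of $\mathbb C^D$. This subspace is not contained in $R$, because the eigenvalues are distinct. It therefore meets $R$ only in $0$, and (a) finishes the proof. ∎

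We say that the *gaps are nondegenerate* if $E_x-E_y+E_{x'}-E_{y'}=0$ forces $x=y$ or $x=y'$. This is a special case of conclusion (c).

## III. SINGLE-PARTICLE SPECTRUM

Throughout this section $V=0$.

### A. Symmetric disorder case

The trimers decouple. With $(X,Y)=(\zeta_k,\zeta_{k+1})$, the three energies of trimer $k$ are the roots of

$$
\Phi(E)=E(E-X)(E-Y)-g^2(2E-X-Y).
$$

**Lemma 2.** *Continuation permutes the three levels of each trimer arbitrarily and independently of the other trimers. The group is thus $S_3^L$.*

*Proof.* $\Phi$ is linear in $X$ with coprime coefficients. It is therefore irreducible, and its monodromy over the $(X,Y)$ plane is transitive.

A root equals $X$ or $Y$ only if $X=Y$, and that root is simple. At a multiple root we may thus put $\alpha=g/(E-X)$ and $\beta=g/(E-Y)$. The conditions $\Phi=\Phi'=0$ become $E=g(\alpha+\beta)$ and $\alpha^2+\beta^2=-1$. The branch curve $\Gamma$ is the image of this conic, so it is irreducible. It runs to infinity in the directions $X=0$, $Y=0$ and $X=Y$.

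Only finitely many points of $\Gamma$ carry a triple root. Small loops around its other points are mutually conjugate and generate the monodromy. They must therefore be transpositions, and they generate $S_3$.

Fix a real $z>1$. Each map $(a,a')\mapsto(\zeta_k,\zeta_{k+1})$ is invertible, and pulls $\Gamma$ back to an irreducible curve $\Gamma_k$. Its asymptotic slopes $a'/a$ are $-z^{2k}$, $-z^{2k'}$ and one positive number, where $k'\in\{1,\dots,L\}$ is the cell after $k$. The curves $\Gamma_k$ are therefore distinct. A small loop around $\Gamma_k$ alone transposes two levels of trimer $k$ and fixes all the others. Its conjugates generate the $k$th factor. ∎

### B. Antisymmetric disorder case

Let $L$ be odd. By Eq. (3), the particle moves on a ring of $N$ sites with hoppings $-g,-\zeta_k,-g$ and no on-site energy. Its characteristic polynomial is

$$
\chi(E)=P(E)-K,\qquad P(E)=\sum_m(-1)^mM_mE^{N-2m},\qquad K=-2g^{2L}\zeta_1\cdots\zeta_L .
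\tag{4}
$$

Here $M_m$ is the sum, over sets of $m$ disjoint bonds, of the product of the squared hoppings. The polynomial $P$ is odd. The spectrum is simple at real parameters where only $\zeta_1$ vanishes, since the ring is then cut into an open chain.

**Lemma 3.** *The monodromy group of $\chi$ contains the alternating group $A_N$.*

*Proof.* Fix $z=2$, write $a=\lambda w/2$ and $a'=\lambda/(2w)$, and take $\lambda$ large. For $w$ away from the zeros of the $\zeta_k$, there are $2L$ large levels close to $\pm\zeta_k$. They live on the sites $u_k,d_k$, and we call this set of levels $U$. The other $L$ levels are $O(1/\lambda)$.

*Transpositions in $U$.* For $\sigma=\pm1$,

$$
\zeta_i-\sigma\zeta_j=\tfrac\lambda2(z^i-\sigma z^j)\big(w-\sigma z^{-i-j}/w\big).
$$

Choose $1\le k<L$ and $w_0$ with $w_0^2z^{2k+1}=\sigma$. No $\zeta_j$ vanishes at $w_0$. The values $\pm\zeta_j$ cross there in isolated pairs, which belong to cells $i,j$ with $i+j=2k+1$.

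Put $w=w_0+\tau/\lambda^2$. In second-order perturbation theory, the two members of a pair at energy $e$ receive the same shift $2/e$. They are coupled by $\pm1/e$ if their cells share a $c$ site, and are uncoupled otherwise. Hence $\lambda^2$ times their squared splitting converges to $\kappa^2\tau^2+4\varrho^2$. Here $\kappa\ne0$, and $\varrho\neq0$ exactly for adjacent cells.

Since $1+L$ is even, the only adjacent cells with $i+j=2k+1$ are $k$ and $k+1$. They give two pairs, at opposite energies. By Hurwitz's theorem, the squared splitting of either pair has a simple zero near $\tau=2i\varrho/\kappa$. The pairs from other cells are not degenerate there.

The opposite pair is not degenerate at that zero either. To see this, let $E_*$ be the double root. The unit disc around $-E_*$ contains two roots of $\chi$, and the other roots are at distance of order $\lambda$. So the disc contains exactly one zero of $\chi'$. Since $\chi'$ is even, this zero is $-E_*$. But $\chi(-E_*)=-2K\neq0$.

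A loop around the simple zero therefore acts on $U$ as a single transposition. Varying $k$, $\sigma$ and the pair, we can exchange either large level of cell $k$ with either large level of cell $k+1$. We obtain a subgroup of $S_{2L}\times S_L$ that projects onto $S_{2L}$. Its elements that fix all small levels form a normal subgroup of $S_{2L}$, of order at least $(2L)!/L!>1$. As $2L\ge6$, this subgroup contains the alternating group of $U$.

*Transitivity.* An orbit disjoint from $U$ would give a monic factor of $\chi$ whose coefficients are polynomials in $\lambda$. All its roots tend to zero as $\lambda\to\infty$, so it would be a power of $E$. This contradicts $K\ne0$, and so the group is transitive.

Since $|U|>N/2$, any two images of $U$ intersect. Alternating groups on intersecting sets of size at least three generate the alternating group of the union. This gives $A_N$. ∎

We also need one two-particle resonance that is not accompanied by any other.

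**Lemma 4.** *There is a complex point $(z,a,a')$ at which the levels $\varepsilon_i$ are distinct, and four of them, $\varepsilon_{\pm1}$ and $\varepsilon_{\pm2}$, have the following properties.*

*(i) The quantity $\Delta=\varepsilon_{+1}+\varepsilon_{-1}-\varepsilon_{+2}-\varepsilon_{-2}$ has a simple zero there as a function of $a$.*

*(ii) Up to sign, $\Delta=0$ is the only nontrivial relation $\sum_iv_i\varepsilon_i=0$ with $v_i\in\{0,\pm1\}$ and $\sum_iv_i=0$.*

*(iii) The interaction has a nonzero matrix element between the pair states $\{+1,-1\}$ and $\{+2,-2\}$.*

*Proof.* Take $a'=0$, so that $\zeta_k=\eta z^{k-1}$ with $\eta=az$. Write $\eta=2ig\sin\phi$, with $\phi$ near $\phi_0=\pi/(2L-2)$, and let $z\to\infty$. All estimates below are uniform in $\phi$.

*Roots of $P$.* We find the terms of highest degree in $z$ in each $M_m$.

- For $m<L$, the leading term uses the $m$ largest $\zeta_k^2$.
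- For $m=L$, it is $(\eta^2+2g^2)\prod_{k\ge2}\zeta_k^2$.
- For $m=L+i$, at least $i$ cells must use both of their $g$ bonds. Such cells lose their factor $\zeta_k^2$ and cannot be adjacent. The unique best choice is the cells $1,3,\dots,2i-1$, which gives $g^{4i}\prod_{k\ne1,3,\dots,2i-1}\zeta_k^2$.

Write $P=E\prod_j(E^2-r_j^2)$. By the Newton polygon, two of the $r_j^2$ tend to the roots of $y^2-(\eta^2+2g^2)y+g^4$. We label them so that

$$
r_1\to ge^{i\phi},\qquad r_2\to ge^{-i\phi}.
$$

The remaining $r_j$ have the distinct orders

$$
z^{L-1},\dots,z^2,z\qquad\text{and}\qquad z^{-2},z^{-4},\dots,z^{-(L-3)} .
$$

The second list has $(L-3)/2$ entries.

*Roots of $\chi$.* Put $\delta_0=K/P'(0)$ and $\delta_j=K/P'(r_j)$. The orders of $K$ and $P'(0)$ are $z^{L(L-1)/2}$ and $z^{(L-1)(L+3)/2}$. So $\delta_0$ has order $z^{-3(L-1)/2}$, which is smaller than every $r_j$.

The order of $P'(r_j)$ is that of $\prod_i\max(|r_i|,|r_j|)^2$. Hence $\delta_j=O(\delta_0)$, and the $\delta_j$ with $j\geq1$ have distinct orders, except for $\delta_1$ and $\delta_2$. By Rouché's theorem the roots of $\chi$ are

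$$
\varepsilon_0=\delta_0\,[1+o(1)],\qquad \varepsilon_{\pm j}=\pm r_j+\delta_j\,[1+o(1)].
$$

The pair energies $t_j=\varepsilon_{+j}+\varepsilon_{-j}=2\delta_j[1+o(1)]$ then satisfy

$$
\lim\frac{t_1}{t_2}=\lim\frac{P'(r_2)}{P'(r_1)}=-\lim\Big(\frac{r_2}{r_1}\Big)^{L-1}=-e^{-2i(L-1)\phi}.
$$

The limit equals $1$ at $\phi_0$ and has nonzero derivative there. By Hurwitz's theorem, $\Delta=t_1-t_2$ has a simple zero $\phi_z\to\phi_0$. Since $d\eta/d\phi\neq0$ at $\phi_0$, this proves (i).

*Other relations.* At $\phi_z$, a relation as in (ii) gives

$$
\sum_j(v_{+j}-v_{-j})r_j=O(\delta_0).
$$

The $r_j$ have distinct orders apart from $r_1$ and $r_2$, whose ratio tends to the nonreal number $e^{2i\phi_0}$. For large $z$ we must therefore have $v_{+j}=v_{-j}$ for all $j$. The condition $\sum_iv_i=0$ then makes $v_0$ even, so $v_0=0$.

What remains is $\sum_jv_{+j}t_j=0$. Here $t_1=t_2$ exactly, and all other orders are distinct. So $v_{+1}=-v_{+2}$ and the other coefficients vanish. There are finitely many vectors $v$, so (ii) holds for all large $z$.

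*Matrix element.* The matrix $H$ is complex symmetric, and we normalize eigenvectors with the bilinear product. As $z\to\infty$, the sites $s_k,f_k$ with $k\ge2$ decouple. The orbitals $\pm1,\pm2$ converge to the eigenvectors of the four-site chain $c_L,s_1,f_1,c_1$.

Let $(\alpha_j,\beta_j)$, $j=1,2$, be the normalized eigenvectors of $\begin{pmatrix}0&-g\\-g&-\eta\end{pmatrix}$. Their eigenvalues $-ge^{i\phi}$ and $ge^{-i\phi}$ are distinct, and all four entries are nonzero. Up to sign, the pair state $\{+j,-j\}$ tends to

$$
(\alpha_jc_L^\dagger+\beta_jf_1^\dagger)(\beta_js_1^\dagger+\alpha_jc_1^\dagger)|0\rangle .
$$

The interaction equals $V$ on the configurations $(c_L,s_1)$ and $(f_1,c_1)$, and vanishes on the other two. The matrix element thus tends to $\pm2V\alpha_1\beta_1\alpha_2\beta_2$, which proves (iii). ∎

## IV. INTERACTIONS AND SYMMETRIC DISORDER

In the symmetric case, the only hopping in Eq. (3) is inside trimers, and every other term is diagonal. Hence

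$$
[H,Q_k]=0\qquad\text{for all }k,\ V,\ \lambda,\ \theta .
\tag{5}
$$

The nearest-neighbor interaction of Ref. [10] therefore belongs to the fine-tuned class of Ref. [4], and the blocking argument of Ref. [6] applies.

Once the charges are fixed, a blocker has one state and an active trimer has three. We call a maximal run of active trimers a *cluster*; it may be the whole ring. The Hamiltonian is a constant plus a sum of independent cluster Hamiltonians. A cluster of $\ell$ trimers has dimension $3^\ell$, and its Hamiltonian is

$$
H_{\rm cl}=\sum_jh_j+V\sum_jU_j+V\sum_j\mathbf n_j^{T}B\,\mathbf n_{j+1}.
\tag{6}
$$

Here $h_j$ is the noninteracting trimer. The diagonal operator $U_j$ contains the interaction within trimer $j$ and with adjacent blockers. The vector $\mathbf n_j$ lists the three densities of the trimer, and the bond form is

$$
\mathbf y^TB\,\mathbf y'=y_cy'_f+y_sy'_c .
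$$

### A. Statics

**Theorem 1.** *At generic parameters, every cluster Hamiltonian has nondegenerate gaps. Each of its eigenvectors has nonzero amplitude on all $3^\ell$ configurations.*

*Proof.* At $V=0$ the levels are $E_x=\sum_j\epsilon_j(x_j)$ with $x\in\{1,2,3\}^\ell$. For $Q_j=1$ the $\epsilon_j$ are the one-particle energies. For $Q_j=2$ they are the trace minus those energies.

These levels are distinct as functions of the parameters. Indeed, if $E_x\equiv E_y$ and $x_j\ne y_j$, exchanging $x_j$ and $y_j$ by Lemma 2 would give $\epsilon_j(x_j)\equiv\epsilon_j(y_j)$. Thus $G\supset S_3^\ell$ is transitive, and Lemma 1(b) gives the statement about eigenvectors.

For a set $S$ of trimers, let $W_S$ be spanned by the functions $\prod_{j\in S}\omega_j(x_j)$, where each $\omega_j$ has zero sum. The $W_S$ are mutually orthogonal, irreducible and inequivalent under $S_3^\ell$, and together they span $\mathbb C^{3^\ell}$. Therefore $R$ is a direct sum of some of them. By an *arc* we mean a nonempty run of consecutive trimers of the cluster, other than the whole ring.

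*Step 1: $W_S\not\subset R$ for every arc $S$.* We must choose the $\omega_j$ so that

$$
F=\sum_xE_x\prod_{j\in S}\omega_j(x_j)
$$

does not vanish identically. For $|S|=1$ this is clear at $V=0$.

Let $S=\{1,\dots,m\}$ after relabeling, with $m\ge2$. Give each interaction term in Eq. (6) its own coupling. If the bonds that are switched on do not connect $S$, then $E_x$ is a sum of terms that each omit some $x_j$ with $j\in S$, and $F=0$. The only possible monomial in $F$ of degree at most $m-1$ is therefore the product of the $m-1$ bond couplings inside $S$.

To compute its coefficient, add on-site fields $\mathbf v$ to trimer $j$ and put

$$
F_j(\mathbf v)=\sum_{\alpha=1}^3\omega_j(\alpha)\,\epsilon_j(\alpha;\mathbf v).
$$

By the Hellmann–Feynman theorem, $\langle\mathbf n_j\rangle=\nabla\epsilon_j$. To first order in its coupling, the last bond thus acts on trimer $m-1$ as the field $B\nabla\epsilon_m$. Iterating this shows that the coefficient of $V^{m-1}$ in $F$ is

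$$
3^{\ell-m}\,\nabla F_1^T\,B\,(\nabla^2F_2)\,B\cdots(\nabla^2F_{m-1})\,B\,\nabla F_m .
\tag{7}
$$

A uniform field shifts the three levels of a trimer equally. So the gradients lie in the plane $Z=(1,1,1)^\perp$, and the Hessians act within $Z$. Take real potentials with $\lambda$ large and a simple spectrum at $V=0$. We examine the three kinds of factor in Eq. (7).

- The form $B$ is nondegenerate on $Z$, because $(y_c,y_s)$ and $(y_f,y_c)$ are both coordinate systems on $Z$.
- For an interior trimer, choose $\omega_j$ to be the indicator of the lowest level minus $1/3$. The sum of the three levels is linear in $\mathbf v$, so $\nabla^2F_j$ is the Hessian of the lowest level. By second-order perturbation theory this is negative definite on $Z$, since the lowest eigenvector has no zero entry.
- For an end trimer at large $\lambda$, the matrix of squared eigenvector components is close to a permutation matrix. Hence $\nabla F_1$ and $\nabla F_m$ range over all of $Z$ as $\omega_1$ and $\omega_m$ vary.

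The middle product is invertible on $Z$ and the end vectors are arbitrary. So Eq. (7) can be made nonzero.

*Step 2: no gap is degenerate.* Let $e_x$ denote the unit vectors. Suppose $v=e_x-e_y+e_{x'}-e_{y'}$ lies in $R$, with $x\ne y$ and $x\neq y'$. By Step 1, $v$ is orthogonal to $W_S$ for every arc $S$.

The arcs of length one give $\{x_j,x'_j\}=\{y_j,y_j'\}$ as multisets, for each $j$. The sets $S_1=\{j:x_j\ne y_j\}$ and $S_2=\{j:x_j\ne y'_j\}$ are then nonempty and disjoint. Choose an arc $S$ that meets both. This is possible even on the full ring, because $L\ge3$.

Write $\Omega_T(x)=\prod_{j\in S\cap T}\omega_j(x_j)$. The pairing of $v$ with $\prod_{j\in S}\omega_j$ is

$$
[\Omega_{S_1}(x)-\Omega_{S_1}(x')]\,[\Omega_{S_2}(x)-\Omega_{S_2}(x')]\,\Omega_{S\setminus(S_1\cup S_2)}(x).
$$

Since $x_j\ne x_j'$ on $S_1\cup S_2$, this is nonzero for suitable $\omega_j$, which is a contradiction. Lemma 1(a) completes the proof. ∎

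We next consider the many-particle inverse participation ratio, $\mathrm{MIPR}=\sum_i|\psi_i|^4$, in the original Fock basis. Take $n$ particles, let $D=\binom Nn$, and use an eigenbasis with definite trimer charges. Define $\gamma=-\ln\langle\mathrm{MIPR}\rangle/\ln D$, where the average is over the spectrum.

**Proposition 1.** *For all $V,\lambda,\theta$, as $N\to\infty$ with $n/N\to\nu\in(0,1)$,*

$$
\limsup\gamma\le\frac{\nu(1-\nu)\ln108}{3\,[-\nu\ln\nu-(1-\nu)\ln(1-\nu)]}.
\tag{8}
$$

*Proof.* The quantity $-\ln\mathrm{MIPR}$ is at most the Shannon entropy of the distribution $|\psi_i|^2$. The variables $m_k,n^c_k$ have the same distribution in the original and rotated bases. In a state with $N_{\rm act}$ active trimers they take at most $3^{N_{\rm act}}$ joint values. Given these variables, each singly occupied $(u,d)$ pair adds at most $\ln2$ to the entropy.

Averaging over the eigenbasis is a trace. It gives $pL+o(L)$ active trimers and $2\nu(1-\nu)L+o(L)$ singly occupied pairs. The mean entropy is therefore at most $\nu(1-\nu)L\ln108+o(L)$. Jensen's inequality and Stirling's formula give Eq. (8). ∎

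At $\nu=1/3$ the bound is below $0.545$. The nonergodicity seen in Ref. [10] thus persists in the thermodynamic limit at every disorder strength. The bound is lower than the values near $0.6$ fitted there, in energy windows, for $N\le15$ at weak and moderate disorder.

### B. Nonequilibrium dynamics

Caging does not depend on the initial state. The particle number in the cells $i,\dots,j$ is

$$
N_A=\sum_{k=i}^jQ_k+n^s_i-n^s_{j+1}.
$$

Equation (5) therefore gives $\|N_A(t)-N_A\|\le2$ for all times and all parameters.

Theorem 1 shows that there is no further confinement within a cluster. For example, the state of Ref. [10] with one particle on every $c$ site has $Q_k=1$ for all $k$. At generic parameters its trajectory spans a space of dimension exactly $3^L$.

To measure the spreading of information, let $\mathcal J_k$ be the set of three currents $i(\alpha^\dagger\beta-\beta^\dagger\alpha)$, one for each pair of modes $\alpha,\beta$ in trimer $k$. Define

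$$
C_{kl}(t)=\frac18\sum_{A\in\mathcal J_k}\sum_{A'\in\mathcal J_l}\operatorname{tr}\big(\rho_\nu\,[A(t),A']^\dagger[A(t),A']\big),
\tag{9}
$$

and let $\overline C_{kl}$ be its infinite-time average. The currents obey

$$
\sum_{A\in\mathcal J_k}A^2=Q_k(3-Q_k)=2\Pi_k .
\tag{10}
$$

We use the standard late-time expansion of the OTOC [18] in the following form. Let $H$ be a real symmetric matrix with nondegenerate gaps, and let $A,A'$ be Hermitian and purely imaginary. Then

$$
\overline{\operatorname{tr}\,[A(t),A']^\dagger[A(t),A']}=2\sum_x(A^2)_{xx}(A'^2)_{xx}.
\tag{11}
$$

Indeed, the trace equals $2\operatorname{tr}A(t)^2A'^2-2\operatorname{tr}A(t)A'A(t)A'$. The first term averages to the right side of Eq. (11). Every term of the second that survives the average contains a diagonal element of $A$ or $A'$. These vanish because the eigenvectors are real.

**Theorem 2.** *For symmetric disorder, generic parameters and $r=|k-l|\geq1$,*

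$$
\overline C_{kl}=p^{\,r+1}+p^{\,L-r+1}-p^{L}.
\tag{12}
$$

*Proof.* The currents conserve all the trimer charges, and $\rho_\nu$ is proportional to the identity in each charge sector. If $k$ or $l$ is a blocker, its currents vanish. If $k$ and $l$ lie in different clusters, $A(t)$ commutes with $A'$.

If they lie in the same cluster, Theorem 1 and Eq. (11) apply to that cluster. There $\Pi_k=\Pi_l=1$, so by Eq. (10) the sector contributes exactly its weight in $\rho_\nu$. Thus $\overline C_{kl}$ is the probability that at least one of the two paths from $k$ to $l$ consists entirely of active trimers. This probability is Eq. (12). ∎

In a long chain, information is therefore localized on the length

$$
\xi=-1/\ln[3\nu(1-\nu)].
$$

This length is the same in the nonergodic and MBL-like regimes of Ref. [10]. The interaction is essential, since at $V=0$ the correlator vanishes for $k\neq l$.

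## V. INTERACTIONS AND ANTISYMMETRIC DISORDER

### A. Statics

**Theorem 3.** *Let $L\ge3$ be odd and $1\le n\le N-1$. The monodromy group of the $n$-particle spectrum is doubly transitive. At generic parameters, the $D-1$ spacings between consecutive levels are therefore linearly independent over $\mathbb Q$. Moreover, every eigenstate has nonzero amplitude on every $n$-particle Fock state.*

*Proof.* At $V=0$ the levels are labeled by the $n$-element subsets $x$ of the $N$ orbitals. By Lemma 4(i) and (ii), they are distinct as functions of the parameters. By Lemma 3, $G$ contains $A_N$ acting on these subsets. This settles the cases $n=1$ and $n=N-1$.

Let $2\le n\le N-2$, and put $T=\{\pm1,\pm2\}$. At the point of Lemma 4, the only many-body degeneracies are between

$$
x=I\cup\{+1,-1\}\quad\text{and}\quad x'=I\cup\{+2,-2\},
\tag{13}
$$

where $I$ is any set of $n-2$ orbitals outside $T$.

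Near this point each such pair is described by an analytic $2\times2$ matrix [19]. To first order in $V$, its off-diagonal entries are $\pm V\mu$. Here $\mu\ne0$ is the two-body element of Lemma 4(iii), which does not depend on $I$. Shifting $a$ by $V\tau$, we find the squared splitting

$$
V^2\big[(\kappa\tau+d_I)^2+4\mu^2\big]+O(V^3).
$$

The constant $\kappa$ is nonzero by Lemma 4(i), and $d_I$ is a constant.

For small $V\neq0$ this expression has two simple zeros in $\tau$. A small loop around one of them gives an element $\pi\in G$ that exchanges $x$ and $x'$ for a chosen $I$. It may also exchange other pairs of the form (13), but it fixes every remaining level.

Assume $n<N/2$. The case $n>N/2$ follows by taking complements, which preserves the form (13).

The orbits of $A_N$ on ordered pairs of distinct subsets are labeled by the distance $|x\setminus y|\in\{1,\dots,n\}$. This holds for $S_N$, and also for $A_N$, because for $N>4$ every pair is fixed by some transposition.

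Fix $1\le d\le n-1$. Let $y$ consist of the orbital $+1$, of $n-1-d$ orbitals from $I$, and of $d$ orbitals outside $I\cup T$. There are $N-n-2\ge n-1$ orbitals of the last kind, so such a $y$ exists.

Since $y\cap T=\{+1\}$, the permutation $\pi$ fixes $y$. It maps the pair $(x,y)$, at distance $d$, to the pair $(x',y)$, at distance $d+1$. All distances therefore belong to one orbit of $G$, so $G$ is doubly transitive. Parts (b) and (c) of Lemma 1 give the remaining statements. ∎

### B. Nonequilibrium dynamics

Theorem 3 excludes caging for every initial Fock state. The time-averaged probability of passing from a Fock state $i$ to a Fock state $i'$ with the same particle number is

$$
\sum_x|\langle i|x\rangle|^2\,|\langle x|i'\rangle|^2>0 .
$$

By Weyl's theorem, the $D-1$ relative phases $e^{-i(E_x-E_1)t}$ are also equidistributed on their torus. All moments of the return probability over time thus equal those obtained with independent uniform phases.

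**Theorem 4.** *For antisymmetric disorder, odd $L$, generic parameters and every $k$,*

$$
\sum_{l=1}^L\big(\overline C_{kl}-p^2\big)^2\le p^2(1-p)^2 .
\tag{14}
$$

*Proof.* The currents conserve the total particle number, and they vanish on the empty and full states. By Theorem 3, Eq. (11) applies in every other number sector. Let $\rho_x$ be the weight of the eigenstate $x$ in $\rho_\nu$. Equation (10) gives

$$
\overline C_{kl}=\sum_x\rho_x(\Pi_k)_{xx}(\Pi_l)_{xx}=p^2+\Lambda_{kl},
$$

where $\Lambda_{kl}=\sum_x\rho_x(\Pi_k-p)_{xx}(\Pi_l-p)_{xx}$.

For real $\alpha_k$ put $O=\sum_k\alpha_k(\Pi_k-p)$. The $\Pi_k$ are independent in $\rho_\nu$, so

$$
0\le\alpha^T\Lambda\alpha=\sum_x\rho_x(O_{xx})^2\le\operatorname{tr}\rho_\nu O^2=p(1-p)\,|\alpha|^2 .
$$

Hence $(\Lambda^2)_{kk}\le\|\Lambda\|^2\le p^2(1-p)^2$, which is Eq. (14). ∎

For any $\epsilon>0$, all but at most $1/(16\epsilon^2)$ positions $l$ therefore satisfy $|\overline C_{kl}-p^2|\le\epsilon$. This count does not depend on $L$, $V$ or $\lambda$. The value $p^2$ is the probability that two distinct trimers are both active, with no condition on the trimers between them.

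## VI. CONCLUSION

We have proved that the symmetry of the AA potential decides whether the interacting ABF diamond chain is caged. With symmetric disorder, charge is confined for every initial state, and information spreads across exactly the clusters that percolation allows. With antisymmetric disorder, no Fock state is confined to a proper subspace of its number sector. The levels have no resonances of any order, and the late-time OTOC has no decay length. In particular, the mixed regime reported at weak disorder [10] cannot come from an exact fragmentation of Fock space.

The results extend to independent uniform random values of $\zeta_k$, with either symmetry, for almost every $V$ and with probability one. The family of arbitrary potentials $\zeta_1,\dots,\zeta_L$ contains the AA family. Its monodromy group can therefore only be larger, and it can only have fewer identical relations.

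Three limitations remain.

1. Theorems 1–4 hold for almost all parameters, so they do not certify a prescribed value such as $V=1$.
2. The antisymmetric results require odd $L$. For even $L$, chiral symmetry makes the many-body spectrum degenerate at $V=0$, and our argument does not apply.
3. The time average is taken before $L\to\infty$. Both thermal and MBL systems can scramble on unlimited time scales, so we do not decide whether the three antisymmetric regimes are distinct thermodynamic phases.

## APPENDIX: ENTANGLEMENT ENTROPY

Reference [10] observed eigenstates with zero half-chain entanglement for symmetric disorder, and none for antisymmetric disorder. We derive both facts.

*Symmetric disorder.* Let $A$ be a proper block of consecutive unit cells. Take eigenstates that are products over clusters, weighted by $\rho_\nu$. The boundary of $A$ cuts two trimers. A cut cluster of length $\ell$ contributes at most $\ell\ln3$ to the entropy $S_A$. The mean length of the cluster through a given trimer is at most $p+2\sum_{r\ge1}p^{r+1}$. For all parameters this gives the area law

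$$
\langle S_A\rangle\le2\ln3\;\frac{p(1+p)}{1-p}.
$$

If both cut trimers are blockers, then $S_A=0$. If one is active and the parameters are generic, Theorem 1 shows that $N_A$ fluctuates at fixed total particle number, so $S_A>0$. The unentangled eigenstates therefore have weight exactly $(1-p)^2$.

*Antisymmetric disorder.* Let $L$ be odd, let the parameters be generic, and let $A$ be any set of sites. We claim that every $n$-particle eigenstate has Schmidt rank at least $2^q$, where

$$
q=\min(n,\ N-n,\ |A|,\ N-|A|).
$$

By elimination theory, the existence of an eigenvector of smaller rank is equivalent to a system of polynomial equations in the parameters, with algebraic coefficients. It suffices to find one point where these equations fail.

Take $V=0$ with physical, algebraically independent $z,a,a'$. The spectrum is simple, so each eigenstate is a Slater determinant built on an $n$-dimensional orbital space $W$. By Lemma 3, and Lemma 1(b) applied to the family $V=0$, all its Fock amplitudes are nonzero. That is, every $n\times n$ minor of $W$ is nonzero.

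The orbitals of $W$ supported in $A$ then span $\max(0,\,n-N+|A|)$ dimensions. Those supported in the complement span $\max(0,\,n-|A|)$ dimensions. Diagonalize the projector onto $A$, compressed to $W$. The remaining $q$ orbitals each have nonzero weight on both sides, and each doubles the Schmidt rank. The rank is $2^q$, which proves the claim.
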